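\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
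\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Ess}{Ess}

\title[Kronecker classes and norm groups]{Kronecker classes and norm groups of Galois extensions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Galois extension of number fields which is determined by its Kronecker set, or by its group of norms, has degree bounded by an absolute constant. The two properties are equivalent, and they hold for infinitely many extensions of degree $64$ of every number field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K/k$ be a finite extension of number fields. We attach to it two invariants which live in the base field. The first is the \emph{Kronecker set}, which consists of the primes of $k$ having a factor of residue degree one in $K$. The second is the \emph{norm group}
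\begin{equation*}
\cN(K/k):=\N_{K/k}(K^{\times})<k^{\times}.
\end{equation*}
Two extensions of $k$ are \emph{Kronecker equivalent} if their Kronecker sets differ by finitely many primes. The extension $K/k$ is called \emph{absolutely rigid} (\cite{Klingen1991}) if every extension Kronecker equivalent to it is $k$-isomorphic to $K$. It is called \emph{solitary} (\cite{Guralnick1995}) if every extension with the same norm group is $k$-isomorphic to $K$.

The problem of recovering a field from its Kronecker set goes back to Kronecker; see \cite{Klingen1998} for its history. Each of the two invariants determines a Galois extension among \emph{Galois} extensions, by theorems of Bauer and of Stern (\cite{Stern1989}). This can fail once non-Galois competitors are allowed, which leads to the following.

\begin{qst}\label{qst:main}
Which Galois extensions are absolutely rigid, and which are solitary? In particular, do such extensions exist in arbitrarily large degree?
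\end{qst}

Earlier work includes the following:
\begin{itemize}
\item quadratic extensions are absolutely rigid (\cite{Saxl1988}, answering a question of \cite{Jehne1977});
\item the absolutely rigid Galois extensions of degree $4$ are listed in \cite{Klingen1991};
\item the groups governing the Kronecker classes of Galois extensions of degree at most $8$ are studied in \cite{Praeger1991}; and
\item solitary Galois extensions are studied in \cite{Guralnick1995} and \cite{Stern2009}.
\end{itemize}
For extensions of arbitrary degree, one has the following theorem of Jehne.

\begin{thm}[\cite{Jehne1977}]\label{thm:jehn}
Suppose that $\Aut(K/k)$ contains a non-trivial element of odd order, a cyclic group of order $8$, or a quaternion group of order $8$. Then infinitely many extensions of $k$ are Kronecker equivalent to $K$.
\end{thm}

This leaves infinitely many Galois groups untouched, among them all $(C_{2})^{n}$. To our knowledge, the second half of Question \ref{qst:main} has remained open. Without the Galois assumption there is no bound on the degree, as extensions with full symmetric Galois group show (\cite{Guralnick1990}, \cite{Lochter1994}).

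Our main theorem answers the second half of Question \ref{qst:main} in the negative.

\begin{thm}[Theorem \ref{thm:bddg}]\label{mth1}
There is an effectively computable absolute constant $c$ with the following property. If $K/k$ is a finite extension of number fields with $\#\Aut(K/k)>c$, then there are infinitely many extensions $L/K$ of degree at most $9$ such that
\begin{enumerate}
\item $L$ is Kronecker equivalent to $K$ over $k$; and
\item $\cN(L/k)=\cN(K/k)$.
\end{enumerate}
In particular, only finitely many finite groups occur as Galois groups of absolutely rigid or solitary Galois extensions.
\end{thm}

For the first half of the question we give a criterion. Write $\Gamma_{k}$ for the absolute Galois group of $k$. A \emph{covering pair} for a Galois extension $K/k$ consists of a finite $\Gamma_{k}$-module $M$ killed by a prime number and a $\Gamma_{K}$-submodule $U\neq M$ such that
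\begin{equation*}
M=\bigcup_{\gamma\in \Gamma_{k}}\gamma U.
\end{equation*}

\begin{thm}[Theorem \ref{thm:crit}]\label{mth2}
For a finite Galois extension $K/k$ of number fields, the following are equivalent:
\begin{enumerate}
\item $K/k$ is absolutely rigid;
\item $K/k$ is solitary;
\item $K/k$ has no covering pair.
\end{enumerate}
\end{thm}

The criterion produces examples well beyond degree $8$.

\begin{thm}[Theorem \ref{thm:exst}]\label{mth3}
Let $1\leq n\leq 6$. Every number field has infinitely many Galois extensions with group $(C_{2})^{n}$ that are absolutely rigid and solitary.
\end{thm}

\begin{rem}
We do not determine the best constant $c$. It is at least $64$ by Theorem \ref{mth3}, whereas our proof gives a very large value. The classification of finite simple groups enters Theorems \ref{mth2} and \ref{mth3} through \cite{Guralnick1990}, but it is not used for Theorem \ref{mth1}. Reductions to a minimal normal subgroup, like the one behind Theorem \ref{mth2}, are standard in this subject; compare \cite{Jehne1977}, \cite{Praeger1991}, \cite{Guralnick1995} and \cite{Giudici2024}.
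\end{rem}

We now outline the proof of Theorem \ref{mth1}. A covering pair gives fields $L$ satisfying (1) by solving a split embedding problem. The obstruction to (2) is the failure of the Hasse norm principle for the \'etale $K$-algebra $L\otimes_{k}K$. We express this obstruction by compatible families of characters of point stabilizers. It vanishes once every subgroup of $M$ generated by two elements is made into a decomposition group. Thus it is enough to construct covering pairs.

\vspace{5pt}
\textbf{Case 1: $\Aut(K/k)$ contains an element of odd prime order or of order $8$.}
Here small modules with trivial action of $\Gamma_{K}$ suffice, as in Jehne's work.

\textbf{Case 2: $\Aut(K/k)$ contains $(C_{2})^{r}$ with $r$ large.}
The irreducible linear representations of this group have dimension one, so we use projective representations. Lifting one of them to $\Gamma_{k}$ is obstructed by a Brauer class of order at most $2$. Over a number field this class is that of a quaternion algebra, and it can be cancelled by a second projective representation of dimension $2$. The price is that $U$ has codimension $2$ in $M$. What is needed is therefore the following statement, which is the principal new ingredient.

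\begin{thm}[Theorem \ref{thm:orbt}]\label{mth4}
For some $r$, the group $(C_{2})^{r}$ has a projective representation over $\F_{3}$ with an orbit of points that meets every subspace of codimension at most $2$.
\end{thm}

\begin{oftp}
Section \ref{sect:mult} deals with multilinear maps over $\F_{3}$ that have no non-trivial zeros. Section \ref{sect:covr} contains the group theory: Theorem \ref{mth4}, its failure for $r\leq 6$, and the reduction to abelian chief factors. Section \ref{sect:chev} gives the vanishing result which controls global norms. The arithmetic theorems are deduced in Section \ref{sect:appl}.
\end{oftp}

\begin{nota}
We use the following conventions.
\begin{itemize}
\item $C_{n}$ is cyclic of order $n$, and $G^{\vee}:=\Hom(G,\Q/\Z)$ for a finite group $G$.
\item $H<G$ means that $H$ is a subgroup of $G$, possibly equal to $G$.
\item Vector spaces are finite-dimensional, and $E^{*}$ is the dual of $E$.
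\item The \emph{density} of a function on a finite set is the proportion of points at which it is non-zero.
\end{itemize}
\end{nota}

\section{Nonsingular multilinear maps over $\F_{3}$}\label{sect:mult}

Let $V$ and $W$ be two copies of $\F_{3}^{2}$, and fix $v\in V\setminus\{0\}$. The elements $\pm 1$ and the six square roots of $-1$ in $\GL(V)$ form a quaternion group $Q$, which acts simply transitively on $V\setminus \{0\}$. For a finite set $I$, put
\begin{equation*}
V_{I}:=V^{\otimes I},\quad Q_{I}:=Q^{I},\quad v_{I}:=v^{\otimes I}.
\end{equation*}
The representation $V_{I}$ of $Q_{I}$ is absolutely irreducible.

We view a linear map $F\colon V_{I}\rightarrow W$ as a multilinear map in variables $x_{t}\in V$ for $t\in I$. Its \emph{density} is that of the function $h\mapsto F(hv_{I})$ on $Q_{I}$. For $T\subset I$, a \emph{restriction} of $F$ to $T$ is obtained by substituting non-zero vectors for the variables outside $T$. A \emph{slice} of $F$ on $T$ is a map $F(-\otimes \xi)$ with $\xi\in V_{I\setminus T}$ arbitrary.

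\begin{dfn}
We call $F$ \emph{nonsingular} if it has density $1$. Let $\cS_{I}$ be the set of nonsingular maps, and put
\begin{equation*}
\Delta_{I}:=\{F-F'\mid F,F'\in \cS_{I},\ F\neq F'\}.
\end{equation*}
\end{dfn}

We use the following fact: if $\ell_{1},\ell_{2},\ell_{3}$ are affine $\F_{3}$-lines in $\F_{9}$ not containing $0$, then
\begin{equation}\label{eq:lins}
\{x_{1}x_{2}x_{3}\mid x_{j}\in \ell_{j}\}=\F_{9}^{\times}.
\end{equation}
Indeed, write $\F_{9}=\F_{3}(i)$ with $i^{2}=-1$, and put $\zeta:=1+i$. Each $\ell_{j}$ is a multiple of $\{1+i,-1+i,i\}=\{\zeta,\zeta^{-1},\zeta^{-2}\}$, and every residue modulo $8$ is a sum of three elements of $\{1,-1,-2\}$.

Let $F\in \cS_{I}$ and $z\in (V\setminus\{0\})^{I}$. Denote by $F_{T}$ the restriction obtained by setting $x_{t}=z_{t}$ for $t\notin T$. Each $F_{\{t\}}\colon V\rightarrow W$ is an isomorphism, and we use it to regard $x_{t}$ as a variable in $W$. Then $F_{\{s,t\}}$ is a bilinear multiplication on $W$ with unit $F(z)$ and without zero divisors. Since $\dim W=2$, it is a field structure. There are three field structures with this unit, one for each monic irreducible quadratic polynomial over $\F_{3}$. We call this structure the \emph{colour} of $\{s,t\}$ with respect to $(F,z)$.

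\begin{lem}\label{lem:prod}
Let $\#T\geq 2$. If all pairs in $T$ have the same colour, then $F_{T}=\prod_{t\in T}x_{t}$ in the corresponding field.
\end{lem}

\begin{proof}
We use induction, and may assume $\#T\geq 3$. The map $F_{T}-\prod_{t}x_{t}$ vanishes whenever some $x_{t}$ is the unit. Hence it equals $w\prod_{t}\lambda(x_{t})$, where $w\in W$ and $\lambda$ is a non-zero linear form killing the unit. If $w\neq 0$, then \eqref{eq:lins} gives $x_{t}$ with $\lambda(x_{t})=1$ and $\prod_{t}x_{t}=-w$. This is a zero of $F_{T}$, which is impossible.
\end{proof}

By a \emph{monomial of degree $\#T$} we mean a non-zero map $w\prod_{t\in T}\lambda_{t}(x_{t})$ with $w\in W$ and $\lambda_{t}\in V^{*}$.

\begin{lem}\label{lem:dist}
Put $\delta:=(3/4)^{16}$.
\begin{enumerate}
\item No restriction of an element of $\Delta_{I}$ is a monomial of degree at least $17$.
\item Every element of $\Delta_{I}$ has density at least $\delta$.
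\item We have $\#\cS_{I}\leq 9^{(\#I+1)^{16}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Restrictions of nonsingular maps are nonsingular. So suppose $F-F'=w\prod_{t\in T}\lambda_{t}(x_{t})\neq 0$, where $F,F'\in \cS_{T}$ and $\#T\geq 17$. Choose $z$ with $\lambda_{t}(z_{t})=1$ for all $t$. Every $3$-colouring of the pairs in a set of $17$ elements has a monochromatic triangle (\cite{Greenwood1955}). Take one for $(F,z)$, and let its three variables run over the lines $\lambda_{t}=1$. By Lemma \ref{lem:prod} and \eqref{eq:lins}, $F$ takes the value $w$ at one of these points. Then $F'$ vanishes there, a contradiction.

(2): By (1), it is enough to show that a non-zero map $\varphi$ of density $\epsilon$ restricts to a monomial of some degree $d$ with $(3/4)^{d}\leq \epsilon$. We argue by induction on the number of variables, the case of no variables being clear. Pick a variable $x_{t}$. If some non-zero value of $x_{t}$ makes $\varphi$ identically zero, then $\varphi=\lambda(x_{t})\varphi'$ with $\varphi'$ of density $4\epsilon/3$, and we apply the induction hypothesis to $\varphi'$. Otherwise, some non-zero value of $x_{t}$ gives a non-zero restriction of density at most $\epsilon$, and we apply it to this restriction.

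(3): Extend $v$ to a basis $v,v'$ of $V$. For $\varphi\in \Delta_{I}$, take a minimal $T$ such that $\varphi((v')^{\otimes T}\otimes v_{I\setminus T})\neq 0$. Then $\varphi(-\otimes v_{I\setminus T})$ is a monomial, so $\#T\leq 16$. Consequently, a nonsingular map is determined by its values at the tensors $(v')^{\otimes T}\otimes v_{I\setminus T}$ with $\#T\leq 16$.
\end{proof}

\begin{dfn}
We say that $b\in V_{I}$ \emph{blocks} a linear map $\varphi\colon V_{I}\rightarrow W$ if, for every linear map $\psi\colon V_{I}\rightarrow W$, there is $h\in Q_{I}$ such that
\begin{equation*}
\varphi(hb)=\psi(hv_{I}).
\end{equation*}
\end{dfn}

\begin{lem}\label{lem:blck}
The following holds for $T=\{1,\ldots,n\}$ with $n$ sufficiently large. Let $\phi_{t}\colon V\rightarrow \F_{9}$ be $\F_{3}$-linear isomorphisms, and put $\Phi:=\prod_{t\in T}\phi_{t}(x_{t})$. Let $\Lambda\colon \F_{9}\rightarrow W$ be a non-zero $\F_{3}$-linear map. Then $\Lambda\circ \Phi$ is blocked by some $b\in V_{T}$.
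\end{lem}

\begin{proof}
Let $\iota_{t}\in Q$ correspond to multiplication by $i$ under $\phi_{t}$, and choose $\sigma_{t}\in Q\setminus \langle \iota_{t}\rangle$. Since $\sigma_{t}$ anticommutes with $\iota_{t}$, the map $\phi_{t}\circ\sigma_{t}$ is a non-zero multiple of the conjugate $\overline{\phi}_{t}$. Put $T':=\{1,\ldots,n-1\}$. For $P\subset T'$, set
\begin{equation*}
\sigma_{P}:=\prod_{t\in P}\sigma_{t},\quad \Sigma_{P}:=\Big(\prod_{t\in T'}\langle \iota_{t}\rangle\Big)\sigma_{P},\quad \beta_{P}:=\Phi(\sigma_{P}b).
\end{equation*}
The sets $\Sigma_{P}$ partition $Q_{T'}$. For $h\in \Sigma_{P}$, the value $\Phi(hb)$ is $\beta_{P}$ times a power of $i$ depending only on $h$.

The map $b\mapsto (\beta_{P})_{P}$ is a bijection from $V_{T}$ to $\F_{9}^{2^{n-1}}$. Indeed, if all $\beta_{P}$ vanish, then so do their conjugates. Hence $b$ is killed by every product of the forms $\phi_{t}$ or $\overline{\phi}_{t}$, and these products are a basis of $V_{T}^{*}\otimes \F_{9}$. So the map is injective, and both sides have the same order.

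Choose $b$ at random as follows: $\beta_{P}=0$ if $n-1\notin P$, and the other $\beta_{P}$ are independent and uniform. Suppose that some $\psi$ satisfies $\psi(hv_{T})\neq \Lambda\Phi(hb)$ for all $h$, and let $\psi'$ be its restriction to $T'$ at $x_{n}=v$. The restrictions of $\psi'$ at $x_{n-1}=v$ and at $x_{n-1}=\iota_{n-1}v$ are then nonsingular, and they determine $\psi'$. By Lemma \ref{lem:dist} (3), $\psi'$ belongs to a set of at most $81^{n^{16}}$ maps, and this set does not depend on $b$.

Fix $\psi'$ in this set. There are $2^{n-3}$ subsets $P\subset T'$ with $1\notin P$ and $n-1\in P$. Since $\dim (W/\Ima \Lambda)\leq 1$, for each of them there is $h_{P}\in Q_{\{1\}}\sigma_{P}$ such that $\psi'(h_{P}v_{T'})\in \Ima \Lambda$. We have $h_{P}\in \Sigma_{P}\cup \Sigma_{P\cup\{1\}}$. Therefore the events
\begin{equation*}
\Lambda\Phi(h_{P}b)=\psi'(h_{P}v_{T'})
\end{equation*}
are independent, and each has probability at least $1/9$. It follows that $b$ fails to block $\Lambda\circ\Phi$ with probability at most $81^{n^{16}}(8/9)^{2^{n-3}}$. This is less than $1$ for large $n$.
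\end{proof}

The second half of the next proof uses linearly independent translates in an irreducible representation, in the manner of \cite{Alon2001}.

\begin{prop}\label{prop:univ}
If $m=\#I$ is sufficiently large, then some $b\in V_{I}$ blocks all elements of $\Delta_{I}$.
\end{prop}

\begin{proof}
Fix $n$ as in Lemma \ref{lem:blck}, and let $\varphi=F_{1}-F_{2}\in \Delta_{I}$.

\emph{Step 1.~Some slice of $\varphi$ has the form treated in Lemma \ref{lem:blck}.}
Take $z$ with $\varphi(z)\neq 0$, and colour pairs with respect to both $(F_{1},z)$ and $(F_{2},z)$. For large $m$, Ramsey's theorem and Lemma \ref{lem:prod} give a set $T^{+}$ of $n+2$ variables on which $\varphi$ restricts to a non-zero map
\begin{equation*}
\Lambda_{1}\circ\Phi_{1}-\Lambda_{2}\circ\Phi_{2},\quad \Phi_{j}=\prod_{t\in T^{+}}\phi_{j,t}(x_{t}).
\end{equation*}
Here $\phi_{j,t}\colon V\rightarrow \F_{9}$ and $\Lambda_{j}\colon \F_{9}\rightarrow W$ are isomorphisms. For a pair $R\subset T^{+}$, let $K_{j,R}\subset V_{R}$ be the kernel of $\prod_{t\in R}\phi_{j,t}$. It has dimension $2$.

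If $K_{1,R}\neq K_{2,R}$ for some $R$, take the slice at an element of $K_{2,R}\setminus K_{1,R}$. Otherwise $\Ker\Phi_{1}=\Ker\Phi_{2}$, because $\Ker \Phi_{j}$ is the sum of the spaces $K_{j,R}\otimes V_{T^{+}\setminus R}$. The map above is then $\Lambda\circ\Phi_{1}$ with $\Lambda\neq 0$, and any restriction of it to $n$ variables will do.

\emph{Step 2.~A random $b$ blocks $\varphi$ with high probability.}
Let $\varphi(-\otimes \xi)$ be the slice from Step 1, defined on $T$, and let $b_{0}\in V_{T}$ block it. Let $\cU\subset V_{I\setminus T}^{*}$ be spanned by the forms $\lambda\circ \varphi(x\otimes -)$ with $\lambda\in W^{*}$ and $x\in V_{T}$. Then $\dim \cU\leq d:=2^{n+1}$. The contraction
\begin{equation*}
\pi\colon V_{I}=V_{T}\otimes V_{I\setminus T}\rightarrow V_{T}\otimes \cU^{*}
\end{equation*}
is surjective, and $\pi(b)$ determines the function $h\mapsto \varphi(hb)$ on $Q_{T}$. Hence $b$ blocks $\varphi$ as soon as
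\begin{equation}\label{eq:evnt}
\pi(gb)=\pi(b_{0}\otimes \xi)
\end{equation}
for some $g\in Q_{I\setminus T}$: given $\psi$, apply the property of $b_{0}$ to $\psi(-\otimes gv_{I\setminus T})$. For uniformly random $b$, the event \eqref{eq:evnt} has probability at least $3^{-d^{2}}$. The events for $g_{1},\ldots,g_{\nu}$ are independent if the sum of the spaces $\cU\circ g_{j}$ is direct.

Put $D:=2^{m-n}$. For $u\in V_{I\setminus T}^{*}\setminus\{0\}$ and a subspace $S$, the proportion of $g$ with $u\circ g\in S$ is at most $(\dim S)/D$. To see this, choose a basis consisting of translates of $u$, observe that each translate of the basis has at most $\dim S$ members in $S$, and average. Thus, if $3^{d}\dim S<D$, then some translate of $\cU$ meets $S$ trivially. Choosing the $g_{j}$ successively, we reach $\nu\geq D/(3^{d}d)$.

Therefore $b$ fails to block $\varphi$ with probability at most $\exp(-\epsilon 2^{m})$, where $\epsilon>0$ depends only on $n$. Since $\#\Delta_{I}\leq 81^{(m+1)^{16}}$, the assertion follows.
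\end{proof}

\section{Coverings by a single orbit}\label{sect:covr}

\subsection{Elementary abelian groups of large rank}

A finite family $(w_{j})$ in an $\F_{3}$-vector space is \emph{zero-free} if $\sum_{j}\pm w_{j}\neq 0$ for every choice of signs.

\begin{lem}\label{lem:esst}
For a zero-free family in $W$, there is a set of at most four indices such that every subfamily containing these indices is zero-free.
\end{lem}

\begin{proof}
The signed sums of two or more non-zero elements of $\F_{3}$ fill $\F_{3}$. Suppose that a one-dimensional subspace $\ell$ contains $w_{j}\neq 0$ for at least two indices $j$. Then the image of the family in $W/\ell$ is zero-free, so exactly one $w_{j}$ lies outside $\ell$. We take its index. If there is no such $\ell$, then at most four $w_{j}$ are non-zero, and we take their indices.
\end{proof}

\begin{thm}\label{thm:orbt}
There are an $\F_{3}$-vector space $E$, a group $B<\GL(E)$ containing $-1$, and a vector $a\in E\setminus\{0\}$ such that
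\begin{enumerate}
\item $B/\{\pm 1\}\cong (C_{2})^{r}$ for some $r$; and
\item every linear map $u\colon E\rightarrow W$ vanishes at some point of the orbit $Ba$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $m$ and $b$ from Proposition \ref{prop:univ}, and put $q:=8^{m}$. Choose integers
\begin{equation*}
t>4q^{2}/\delta,\quad s>4q^{t},
\end{equation*}
and set $N:=st$. Let $I=I_{1}\sqcup\cdots\sqcup I_{N}$ with $\#I_{j}=m$. Put $a_{0}:=v_{I}$. For $1\leq j\leq N$, put $a_{j}:=b\otimes v_{I\setminus I_{j}}$, where $b$ is placed in $V_{I_{j}}$. Let $Y$ be an $\F_{2}$-vector space with basis $e_{0},\ldots,e_{N}$, and define
\begin{equation*}
E:=\F_{3}[Y]\otimes V_{I},\quad a:=\sum_{j=0}^{N}[e_{j}]\otimes a_{j}.
\end{equation*}
Let $B$ be generated by the image of $Q_{I}$, the translations $[y]\mapsto [x+y]$, and the maps $[y]\mapsto \chi(y)[y]$ for $\chi\in \Hom(Y,\{\pm1\})$. These generators commute up to sign and have square $\pm 1$. This gives (1).

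Suppose that $u$ has no zero on $Ba$. For $x\in Y$ and $h\in Q_{I}$, put
\begin{equation*}
f_{x,j}(h):=u([x+e_{j}]\otimes ha_{j}).
\end{equation*}
The signs $\chi(e_{j})$ can be chosen freely, so the family $(f_{x,j}(h))_{0\leq j\leq N}$ is zero-free. Let $\Ess(x,h)$ be a set of indices for it as in Lemma \ref{lem:esst}.

For $R\subset \{1,\ldots,N\}$, put $I(R):=\bigcup_{j\in R}I_{j}$. We identify each coset $C$ of $Q_{I(R)}$ in $Q_{I}$ with $Q_{I(R)}$ by projection. If $j\notin R$, then $f_{x,j}|_{C}$ has the form $h\mapsto \psi(hv_{I(R)})$ for a unique linear map $\psi$, with which we identify it. We will use the following twice.
\begin{itemize}
\item[($\ast$)] Suppose that $\Ess(x,h)\cap R=\emptyset$ for all $h\in C$. Then the maps $f_{x,j}|_{C}$ with $j\notin R$ are not all zero, and the non-zero ones lie in $\Delta_{I(R)}$.
\end{itemize}
Indeed, every signed sum of these maps is nonsingular, and changing one sign changes the sum by $\pm f_{x,j}|_{C}$.

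\emph{Step 1.}
Divide $\{1,\ldots,N\}$ into $s$ sets of size $t$. Each $\Ess(0,h)$ meets at most four of them. Hence one of these sets, say $R$, meets $\Ess(0,h)$ for a proportion at most $4/s<q^{-t}$ of all $h$. As $\#Q_{I(R)}=q^{t}$, some coset $C$ of $Q_{I(R)}$ contains no such $h$. By ($\ast$) and Lemma \ref{lem:dist} (2), there is $l\notin R$ such that $f_{0,l}$ has density at least $\delta$ on $C$.

\emph{Step 2.}
Put $y:=e_{l}$, and consider
\begin{equation*}
\theta(h):=u([y]\otimes hv_{I})=f_{y+e_{0},0}(h).
\end{equation*}
We claim that $\theta$ has density at least $\delta/q$ on some coset $C'$ of $Q_{I(R)}$. If $l=0$, then $\theta=f_{0,l}$, and we take $C'=C$. If $l\neq 0$, then $f_{0,l}(h)$ is a linear combination of the values $\theta(h'h)$ with $h'\in Q_{I_{l}}$, because the translates of $v_{I_{l}}$ span $V_{I_{l}}$. So one of the $q$ cosets $h'C$ has the required property.

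\emph{Step 3.}
Some $j\in R$ lies in $\Ess(y+e_{0},h)$ for a proportion at most $4/t$ of all $h\in C'$. Among the cosets of $Q_{I_{j}}$ in $C'$, those containing such an $h$ have proportion at most $4q/t<\delta/q$. Hence there is a coset $C''\subset C'$ of $Q_{I_{j}}$ that contains no such $h$ and on which $\theta$ is not identically zero. By ($\ast$) for the set $\{j\}$, the map $\varphi:=\theta|_{C''}$ belongs to $\Delta_{I_{j}}$.

\emph{Step 4.}
Now take $x:=y+e_{j}$. On $C''$, identified with $Q_{I_{j}}$, we have
\begin{equation*}
f_{x,j}(h)=\varphi(hb),\quad -\sum_{j'\neq j}f_{x,j'}(h)=\psi(hv_{I_{j}})
\end{equation*}
for some linear map $\psi$. Since $b$ blocks $\varphi$, the sum $\sum_{j'}f_{x,j'}$ vanishes somewhere on $C''$. This contradicts zero-freeness, and proves (2).
\end{proof}

\subsection{Elementary abelian groups of small rank}

\begin{prop}\label{prop:smal}
Let $p$ be an odd prime, $E$ an $\F_{p}$-vector space, and $a\in E\setminus\{0\}$. Let $B<\GL(E)$ contain $\F_{p}^{\times}$, and suppose $B/\F_{p}^{\times}\cong (C_{2})^{n}$ with $n\leq 6$. Then some $\F_{p}$-linear map $E\rightarrow \F_{p^{2}}$ has no zero on $Ba$.
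\end{prop}

\begin{proof}
By Maschke's theorem, $E\otimes \F_{p^{2}}$ has an irreducible quotient $E'$ in which $a$ is non-zero. The elements of $B$ have scalar squares. Hence they commute up to sign and are diagonalizable over $\F_{p^{2}}$. The center $Z$ of $B$ acts on $E'$ by scalars, and the commutator makes $B/Z$ a symplectic $\F_{2}$-space of dimension $2r\leq 6$.

Let $C\supset Z$ be an abelian subgroup with $(C:Z)=2^{s}$. Then $E'$ is the sum of $2^{s}$ eigenspaces of $C$, each of dimension $2^{r-s}$, and $B$ permutes them transitively. Call $C$ \emph{good} if all $2^{s}$ components of $a$ are non-zero. The group $Z$ is good. If a good group has $s=r$, then the projection to one eigenline is the desired map.

Let $C$ be good with $s<r$, and let $C^{+}$ be its centralizer. The elements of $C^{+}$ having a given component of $a$ as an eigenvector form an abelian group. So each component excludes at most $2^{r-s}-1$ of the $4^{r-s}-1$ non-trivial elements of $C^{+}/C$. Any element which is not excluded generates with $C$ a larger good group. Such an element exists if $s\leq r-s$. This settles $r\leq 2$, and gives a good group with $s=2$ when $r=3$.

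Suppose $r=3$ and $p\geq 5$. The projection of $Ba$ to one eigenplane consists of non-zero vectors on at most $(B:C)=16$ lines. The plane has $p^{2}+1>16$ lines, so a suitable linear form exists.

Suppose $r=3$ and $p=3$. Then $B$ is extraspecial, and its faithful absolutely irreducible representation is defined over $\F_{3}$. Thus we may choose the quotient $E'$ to be defined over $\F_{3}$. Start from $C=\langle g\rangle$ with $g^{2}=-1$, which is good because $a$ is rational. From then on, the components of $a$ come in Galois conjugate pairs, and conjugate components exclude the same elements. At $s=2$, at most two of the three elements are excluded, and we reach $s=3$.
\end{proof}

\subsection{Reduction to abelian chief factors}

\begin{prop}[{Guralnick--Saxl; \cite[Theorem 2.1]{Guralnick1990}, see also \cite[Theorem 2.1]{Giudici2024}}]\label{prop:gusa}
No proper subgroup of a finite non-abelian simple group $T$ meets every $\Aut(T)$-class of elements of prime power order.
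\end{prop}

\begin{prop}\label{prop:chef}
Let $G$ be a normal subgroup of a finite group $A$ such that $A/G$ is a $2$-group. Suppose that a proper subgroup $H$ of $G$ meets every $A$-class of elements of prime power order in $G$. Then some abelian chief factor of $A$ is the union of the $A$-translates of a proper $G$-submodule.
\end{prop}

\begin{proof}
We may assume that $H$ is maximal in $G$ and, after passing to a quotient, that it contains no non-trivial normal subgroup of $A$. Let $M<G$ be a minimal normal subgroup of $A$, and put $U:=H\cap M\neq M$. Then $G=MH$, and $U$ meets every $A$-class of elements of prime power order in $M$. If $M$ is abelian, then $U$ is normal in $G$, and we are done.

Suppose $M=T^{n}$ with $T$ non-abelian simple. Considering the elements $(x,\ldots,x)$, we see from Proposition \ref{prop:gusa} that $U$ surjects onto every factor. Hence $U$ is a product of diagonal subgroups, indexed by the parts of a partition of $\{1,\ldots,n\}$ (cf.~\cite[Lemma 2.1]{Fusari2025}). The partition is stable under $G=MH$, and some part contains two distinct indices $i,j$. For $Z\subset\{1,\ldots,n\}$, consider an element of $M$ with an involution at each position in $Z$ and $1$ elsewhere. It is conjugate into $U$, so some $A$-translate of $Z$ is a union of parts. We construct a set $Z$ for which this fails.

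\emph{Case 1.~$Gi=Gj$.}
Let $Z$ be a set of representatives of the $G$-orbits. Every translate of $Z$ is again such a set. So it contains $gi$ but not $gj$ for some $g\in G$.

\emph{Case 2.~$Gi\neq Gj$.}
The $2$-group $P:=A/G$ permutes the $G$-orbits transitively. Let $P_{0}$ be the stabilizer of $\omega:=Gi$, and write $Gj=\sigma\omega$. Put $P_{1}:=\langle P_{0},\sigma\rangle$, and choose a subgroup $P_{2}\supset P_{0}$ of index $2$ in $P_{1}$. Then $\sigma\notin P_{2}$. Let $R$ represent $P/P_{1}$, and let $Z$ be the union of the orbits in $RP_{2}\omega$. For each $\pi\in P$, exactly one of $\pi$ and $\pi\sigma$ lies in $RP_{2}$. Hence every translate of $Z$ contains exactly one of $i$ and $j$.
\end{proof}

\section{Cohomology of Chevalley modules}\label{sect:chev}

Let $G$ be a finite group, and $X$ a non-empty finite $G$-set. The Chevalley module $J_{X}$ is defined by the exact sequence
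\begin{equation}\label{eq:chev}
0\rightarrow \Z\rightarrow \Map(X,\Z)\rightarrow J_{X}\rightarrow 0.
\end{equation}
For a set $\cD$ of subgroups of $G$, let $\Sha_{\cD}^{2}(G,J_{X})$ be the group of classes in $H^{2}(G,J_{X})$ that vanish on every member of $\cD$. By Shapiro's lemma, $H^{1}(G,\Map(X,\Z))=0$, and $H^{2}(G,\Map(X,\Z))$ is the sum of the groups $G_{x}^{\vee}$ over representatives $x$ of the orbits. In particular, the latter group is detected by cyclic subgroups.

Part (2) of the next lemma describes locally trivial classes by characters of stabilizers. This method is due to Drakokhrust and Platonov (\cite{Drakokhrust1987}); we use it in the cohomological form of \cite[\S 3.2]{Oki2025}.

\begin{lem}\label{lem:abel}
Suppose that every element of $G$ has a fixed point in $X$.
\begin{enumerate}
\item We have $H^{1}(D,J_{X})=0$ for every $D<G$.
\item If $G$ is abelian and $\cD$ contains $\langle g,g'\rangle$ for all $g,g'\in G$, then $\Sha_{\cD}^{2}(G,J_{X})=0$.
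\end{enumerate}
\end{lem}

\begin{proof}
(1): By \eqref{eq:chev}, this group consists of the characters of $D$ that vanish on all stabilizers. The stabilizers cover $D$.

(2): Let $\alpha\in \Sha_{\cD}^{2}(G,J_{X})$. The group $H^{3}(G,\Z)\cong \Hom(\bigwedge^{2}G,\Q/\Z)$ is detected by the subgroups $\langle g,g'\rangle$. So $\alpha$ comes from $H^{2}(G,\Map(X,\Z))$, that is, from a family of characters $\chi_{x}\in G_{x}^{\vee}$ depending only on the orbit of $x$. For $D\in \cD$, the vanishing of $\alpha$ on $D$ means that some $\chi_{D}\in D^{\vee}$ agrees with $\chi_{x}$ on $D\cap G_{x}$ for every $x$.

Put $\chi(g):=\chi_{x}(g)$, where $x$ is a fixed point of $g$. Taking $D=\langle g\rangle$, we see that $\chi$ is well defined. Taking $D=\langle g,g'\rangle$, we see that it is a homomorphism. Thus the family comes from $G^{\vee}=H^{2}(G,\Z)$, and $\alpha=0$.
\end{proof}

\begin{prop}\label{prop:shvn}
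Let $G=M\rtimes A$, where $M$ is abelian and is the union of $A$-stable subgroups $U_{1},\ldots,U_{n}$. Put $X:=\bigsqcup_{j}G/(U_{j}\rtimes A)$. Suppose that $\cD$ contains all cyclic subgroups of $G$ and all subgroups of $M$ generated by two elements. Then $H^{1}(D,J_{X})=0$ for every $D<G$, and
\begin{equation*}
\Sha_{\cD}^{2}(G,J_{X})=0.
\end{equation*}
\end{prop}

\begin{proof}
The groups $U_{j}\rtimes A$ cover $G$, so the first assertion is Lemma \ref{lem:abel} (1). Let $\alpha\in \Sha_{\cD}^{2}(G,J_{X})$. It vanishes on $M$ by Lemma \ref{lem:abel} (2). Since $H^{1}(M,J_{X})=0$, it is the inflation of some $\beta\in H^{2}(A,J_{X}^{M})$.

The group $A$ fixes the base point of each of the $n$ components of $X$. Hence $J_{X}$ is a permutation $A$-lattice, and $\alpha$ vanishes on $A$ because it vanishes on cyclic subgroups. In other words, $\beta$ maps to zero in $H^{2}(A,J_{X})$. On the other hand, $J_{X}^{M}=\Map(M\backslash X,\Z)/\Z$, and the $M$-orbits are the $n$ components. Evaluation at the base points is an $A$-equivariant retraction $J_{X}\rightarrow J_{X}^{M}$. Therefore $\beta=0$.
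\end{proof}

\section{Application to Kronecker classes and norm groups}\label{sect:appl}

\subsection{Fields attached to covering pairs}

We first recall the arithmetic input.

\begin{lem}[{cf.~\cite{Jehne1977}, \cite{Stern1989}}]\label{lem:chbt}
Let $K$ and $L$ be subfields of a finite Galois extension of $k$ with group $A$, corresponding to subgroups $G$ and $H$.
\begin{enumerate}
\item They are Kronecker equivalent if and only if $G$ and $H$ meet the same conjugacy classes of $A$.
\item If $\cN(K/k)=\cN(L/k)$, then $G$ and $H$ meet the same conjugacy classes of elements of prime power order.
\end{enumerate}
\end{lem}

\begin{proof}
By Chebotarev's theorem, each $g\in A$ is a Frobenius element at infinitely many unramified primes $\mathfrak{p}$. The residue degrees over $\mathfrak{p}$ in $L$ are the lengths of the orbits of $g$ on $A/H$. This gives (1). Their greatest common divisor generates the group of $\mathfrak{p}$-adic valuations of $\cN(L/k)$. If $g$ has prime power order, this divisor is $1$ exactly when $g$ has a fixed point. This gives (2).
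\end{proof}

\begin{prop}[{Tate--Nakayama duality; see \cite[\S 6.3]{Platonov1994}}]\label{prop:tate}
Let $R$ be an \'etale algebra over a number field $K$, split by a finite Galois extension with group $G$. Let $X$ be the corresponding $G$-set, and $\cD$ the set of decomposition groups. The norm one torus $T$ of $R/K$ satisfies
\begin{equation*}
H^{1}(K,T)\cong K^{\times}/\N_{R/K}(R^{\times}),\quad H^{1}(K_{w},T)\cong H^{1}(D_{w},J_{X})^{\vee},
\end{equation*}
where $D_{w}$ is a decomposition group at the place $w$. The subgroup of everywhere locally trivial classes in $H^{1}(K,T)$ is dual to $\Sha_{\cD}^{2}(G,J_{X})$.
\end{prop}

\begin{prop}\label{prop:cnst}
Let $(M,U)$ be a covering pair for a Galois extension $K/k$. Then there are infinitely many extensions $L/K$ of degree $(M:U)$ that are Kronecker equivalent to $K$ over $k$ and satisfy $\cN(L/k)=\cN(K/k)$.
\end{prop}

\begin{proof}
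Let $p$ be the prime killing $M$. Choose a finite Galois extension $F/k$ containing $K(\mu_{p})$ such that $\Gamma_{F}$ acts trivially on $M$. Put $A:=\Gal(F/k)$ and $A_{K}:=\Gal(F/K)$. Take a set $S$ of distinct primes of $k$, indexed by the pairs $(m,m')\in M^{2}$, which split completely in $F$ and do not divide $p$.

The map
\begin{equation}\label{eq:wkap}
H^{1}(k,M)\rightarrow \prod_{\mathfrak{p}\in S}H^{1}(k_{\mathfrak{p}},M)=\prod_{\mathfrak{p}\in S}\Hom(\Gamma_{k_{\mathfrak{p}}},M)
\end{equation}
is surjective. Indeed, by Poitou--Tate duality (\cite[Chapter IX, \S 2]{Neukirch2008}), its image is the annihilator of the classes in $H^{1}(k,\Hom(M,\mu_{p}))$ that vanish at all places outside $S$. Such a class vanishes over $F$ by Chebotarev's theorem, and hence also at the primes in $S$.

At the prime indexed by $(m,m')$, take the tame homomorphism sending a generator of inertia to $m$ and a Frobenius lift to $m'$. Let $\xi$ be a cocycle lifting these under \eqref{eq:wkap}. The homomorphism
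\begin{equation*}
\Gamma_{k}\rightarrow M\rtimes A;\ \gamma\mapsto (\xi(\gamma),\gamma|_{F})
\end{equation*}
is surjective, since its image contains $M$. Let $\widetilde{L}/k$ be the corresponding extension. Every subgroup of $M$ generated by two elements is a decomposition group of $\widetilde{L}/K$, and $\Gal(\widetilde{L}/K)=M\rtimes A_{K}$. Let $L$ be the fixed field of $U\rtimes A_{K}$.

The conjugates $\gamma U\rtimes A_{K}$, for $\gamma\in A/A_{K}$, cover the normal subgroup $M\rtimes A_{K}$. So $L$ and $K$ are Kronecker equivalent over $k$. Moreover, $R:=L\otimes_{k}K$ is the product of the fixed fields of these conjugates. By Propositions \ref{prop:shvn} and \ref{prop:tate}, the map $\N_{R/K}\colon R^{\times}\rightarrow K^{\times}$ is surjective. Since $R$ is also an $L$-algebra, we obtain
\begin{equation*}
\cN(K/k)=\N_{R/k}(R^{\times})\subset \cN(L/k)\subset \cN(K/k).
\end{equation*}

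Finally, $L/k$ is ramified at the prime indexed by $(m,m')$ whenever $m\notin U$. As $S$ may be chosen outside any given finite set, we obtain infinitely many fields $L$.
\end{proof}

\begin{prop}\label{prop:pair}
Let $r$ be as in Theorem \ref{thm:orbt}. Suppose that $\Gal(K/k)$ is isomorphic to $C_{\ell}$ with $\ell$ an odd prime, to $C_{8}$, or to $(C_{2})^{r}$. Then $K/k$ has a covering pair with $(M:U)$ equal to $2$, $3$ or $9$, respectively.
\end{prop}

\begin{proof}
\emph{Case 1.~$C_{\ell}$.}
Let $M\subset \F_{2}^{\ell}$ be the module of vectors with coordinate sum zero, and $U$ the subspace where the first coordinate vanishes. Since $\ell$ is odd, every vector in $M$ has a zero coordinate.

\emph{Case 2.~$C_{8}$.}
Identify the group with $\F_{9}^{\times}$, and take $M=\F_{9}$ and $U=\F_{3}$.

\emph{Case 3.~$(C_{2})^{r}$.}
Take $E$, $B$ and $a$ from Theorem \ref{thm:orbt}. Lift the surjection $\Gamma_{k}\rightarrow \Gal(K/k)\cong B/\{\pm1\}$ to a continuous map $\rho\colon \Gamma_{k}\rightarrow B$. Its failure to be a homomorphism defines a class in $H^{2}(k,\{\pm 1\})=\Br(k)[2]$. Since $k$ is a number field, this is the class of a quaternion algebra. Thus it equals $\chi_{1}\cup\chi_{2}$ for some characters $\chi_{1},\chi_{2}\colon \Gamma_{k}\rightarrow \Z/2$. After multiplying $\rho$ by a continuous function with values $\pm 1$, we have
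\begin{equation*}
\rho(\gamma)\rho(\gamma')=(-1)^{\chi_{1}(\gamma)\chi_{2}(\gamma')}\rho(\gamma\gamma').
\end{equation*}
The same relation is satisfied by
\begin{equation*}
\tau(\gamma):=\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\chi_{2}(\gamma)}\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\chi_{1}(\gamma)}\in \GL(W).
\end{equation*}
Hence $\gamma u:=\tau(\gamma)\circ u\circ \rho(\gamma)^{-1}$ defines an action of $\Gamma_{k}$ on $M:=\Hom(E,W)$. Put $U:=\{u\mid u(a)=0\}$, which has index $9$. Then
\begin{equation*}
\gamma U=\{u\in M\mid u(\rho(\gamma)a)=0\}.
\end{equation*}
As $\rho=\pm 1$ on $\Gamma_{K}$, the subspace $U$ is $\Gamma_{K}$-stable. Its translates cover $M$ by Theorem \ref{thm:orbt} (2).
\end{proof}

\subsection{Absolutely rigid and solitary extensions}

\begin{thm}\label{thm:bddg}
Let $r$ be as in Theorem \ref{thm:orbt}, and put $c:=4^{r^{2}+r}$. If $K/k$ is a finite extension of number fields with $\#\Aut(K/k)>c$, then infinitely many extensions $L/K$ of degree at most $9$ are Kronecker equivalent to $K$ over $k$ and satisfy $\cN(L/k)=\cN(K/k)$.
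\end{thm}

\begin{proof}
We claim that $G:=\Aut(K/k)$ contains one of the groups in Proposition \ref{prop:pair}. If not, then $G$ is a $2$-group of exponent at most $4$, and a maximal abelian normal subgroup $G_{1}$ has rank less than $r$. Since $G_{1}$ is its own centralizer, we get $\#G\leq \#G_{1}\cdot \#\Aut(G_{1})\leq c$, a contradiction.

Let $k_{0}$ be the fixed field of such a subgroup. Propositions \ref{prop:pair} and \ref{prop:cnst} give the assertion for $K/k_{0}$. Kronecker equivalence over $k_{0}$ implies Kronecker equivalence over $k$ by Lemma \ref{lem:chbt} (1). The equality of norm groups is preserved by $\N_{k_{0}/k}$.
\end{proof}

All choices in Sections \ref{sect:mult} and \ref{sect:covr} are governed by explicit inequalities and Ramsey numbers, so $c$ is effectively computable.

\begin{thm}\label{thm:crit}
For a finite Galois extension $K/k$ of number fields, the following are equivalent:
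\begin{enumerate}
\item $K/k$ is absolutely rigid;
\item $K/k$ is solitary;
\item $K/k$ has no covering pair.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (2) implies (3) by Proposition \ref{prop:cnst}. Assume (3). A covering pair $(M_{0},U_{0})$ for $K$ over an intermediate field would give one for $K/k$: take the coinduced module $M$ and the preimage of $U_{0}$ under $M\twoheadrightarrow M_{0}$. Hence $\Gal(K/k)$ is a $2$-group by Proposition \ref{prop:pair}.

Let $L/k$ be Kronecker equivalent to $K$, or have the same norm group. In the notation of Lemma \ref{lem:chbt}, $G$ and $H$ meet the same classes of elements of prime power order. Since $G$ is normal and $H$ is generated by such elements, we have $H<G$. If $H\neq G$, then Proposition \ref{prop:chef} gives a covering pair. Therefore $L=K$.
\end{proof}

\begin{thm}\label{thm:exst}
Let $1\leq n\leq 6$. Every number field $k$ has infinitely many Galois extensions with group $(C_{2})^{n}$ that are absolutely rigid and solitary.
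\end{thm}

\begin{proof}
Put $e:=(64^{64})!$. By weak approximation in $k^{\times}$, there are infinitely many extensions $K/k$ with group $(C_{2})^{n}$ such that each subgroup of order $4$ is the decomposition group at some prime of norm congruent to $1$ modulo $e$. We show that such a $K/k$ has no covering pair.

Suppose otherwise. Among all covering pairs $(M,U)$ for $K/k_{1}$, where $k_{1}$ runs over the intermediate fields, choose one with $\#M$ minimal. We may take $U$ to be a maximal $\Gamma_{K}$-submodule. Put $\Gamma:=\Gamma_{k_{1}}$, $S:=M/U$ and $F:=\End_{\Gamma_{K}}(S)$. Since $U$ has at most $64$ translates, we have $\#S<64$. By minimality, the translates intersect in $0$. So $\#M\leq 64^{64}$, and $M$ is semisimple over $\Gamma_{K}$. A non-zero $\Gamma$-submodule $M'$ gives a covering pair $(M',U\cap M')$, and hence $M$ is simple over $\Gamma$.

We claim that $M$ is isotypic over $\Gamma_{K}$. Let $M_{1}$ be the $S$-isotypic component, and $\Gamma_{1}$ its stabilizer. The other components lie in $U$. If $M_{1}\neq M$, then minimality gives $m\in M_{1}$ whose $\Gamma_{1}$-orbit misses $U$. The sum of the $\gamma m$ over representatives $\gamma$ of $\Gamma/\Gamma_{1}$ then has a $\Gamma$-orbit missing $U$, a contradiction.

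Let $p$ be the characteristic of $F$. If $p=2$, then $M$ has an odd number of simple $\Gamma_{K}$-submodules, and the $2$-group $\Gal(K/k_{1})$ fixes one. This forces $U=0$, which is absurd. So $p$ is odd.

\emph{Case 1.~$\dim_{F}S\geq 2$.}
Then $F=\F_{p}$, because $\#S<64$. Put $E:=\Hom_{\Gamma_{K}}(M,S)$, and let $a\in E$ be the quotient map. We have $M\cong \Hom(E,S)$ and $U=\{u\mid u(a)=0\}$. By Clifford theory, $\Gal(K/k_{1})$ acts projectively on $E$, and the translates of $U$ are defined by the translates of $a$. They do not cover $M$, by Proposition \ref{prop:smal}.

\emph{Case 2.~$\dim_{F}S=1$.}
Then $M$ is an $F$-vector space on which $\Gamma_{K}$ acts by scalars and $\Gamma$ acts semilinearly, and $U$ is a hyperplane. The $F$-linear elements form a subgroup $\Gamma_{0}$ of index at most $2$ in $\Gamma$.

The image of $\Gamma_{0}$ in $\Aut(M)$ is abelian. Indeed, it suffices to consider two elements generating a subgroup of order $4$ in $\Gal(K/k)$. Up to elements of $\Gamma_{K}$, they lie in a decomposition group at one of the chosen primes. Since $\#\Aut(M)$ divides $e$, the action of this group is tame, and Frobenius commutes with inertia.

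Every element of $\Gamma_{0}$ has a square in $F^{\times}$. Those with square in $(F^{\times})^{2}$ form a subgroup of index at most $2$, which acts by scalars on each simple $\Gamma_{0}$-submodule. If $\Gamma=\Gamma_{0}$, it follows that $U$ has at most $2$ translates. Otherwise $\#F\geq 9$, and $M$ is a sum of at most two simple $\Gamma_{0}$-submodules. The two scalars agree up to sign, so $U$ has at most $8$ translates. In both situations we reach a contradiction, since an $F$-vector space is not a union of $\#F$ or fewer proper subspaces.

The assertion now follows from Theorem \ref{thm:crit}.
\end{proof}

\begin{thebibliography}{GMP24}
\bibitem[ALW01]{Alon2001}
N.~Alon, A.~Lubotzky, A.~Wigderson, \emph{Semi-direct product in groups and zig-zag product in graphs: connections and applications}, Proc.~42nd IEEE Symposium on Foundations of Computer Science (2001), 630--637.
\bibitem[DP87]{Drakokhrust1987}
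Yu.~A.~Drakokhrust, V.~P.~Platonov, \emph{The Hasse norm principle for algebraic number fields}, Math.~USSR-Izv.~\textbf{29} (1987), 299--322.
\bibitem[FHS25]{Fusari2025}
M.~Fusari, S.~Harper, P.~Spiga, \emph{Kronecker classes, normal coverings and chief factors of groups}, Bull.~Aust.~Math.~Soc.~(2025), arXiv:2410.02569.
\bibitem[GMP24]{Giudici2024}
M.~Giudici, L.~Morgan, C.~E.~Praeger, \emph{Prime power coverings of groups}, preprint, arXiv:2412.15543, 2024.
\bibitem[GG55]{Greenwood1955}
R.~E.~Greenwood, A.~M.~Gleason, \emph{Combinatorial relations and chromatic graphs}, Canad.~J.~Math.~\textbf{7} (1955), 1--7.
\bibitem[Gur90]{Guralnick1990}
R.~M.~Guralnick, \emph{Zeroes of permutation characters with applications to prime splitting and Brauer groups}, J.~Algebra \textbf{131} (1990), 294--302.
\bibitem[GS95]{Guralnick1995}
R.~M.~Guralnick, L.~Stern, \emph{Solitary Galois extensions of algebraic number fields}, J.~Number Theory \textbf{50} (1995), 1--32.
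\bibitem[Jeh77]{Jehne1977}
W.~Jehne, \emph{Kronecker classes of algebraic number fields}, J.~Number Theory \textbf{9} (1977), 279--320.
\bibitem[Kli91]{Klingen1991}
N.~Klingen, \emph{Rigidity of decomposition laws and number fields}, J.~Austral.~Math.~Soc.~Ser.~A \textbf{51} (1991), 171--186.
\bibitem[Kli98]{Klingen1998}
N.~Klingen, \emph{Arithmetical similarities: prime decomposition and finite group theory}, Oxford University Press, 1998.
\bibitem[Loc94]{Lochter1994}
M.~Lochter, \emph{Weakly Kronecker equivalent number fields and global norms}, Acta Arith.~\textbf{67} (1994), 105--121.
\bibitem[NSW08]{Neukirch2008}
J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.
\bibitem[Oki25]{Oki2025}
Y.~Oki, \emph{Hasse norm principle for extensions of prime squared degree}, arXiv preprint, 2025.
\bibitem[PR94]{Platonov1994}
V.~P.~Platonov, A.~S.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
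\bibitem[Pra91]{Praeger1991}
C.~E.~Praeger, \emph{Kronecker classes of field extensions of small degree}, J.~Austral.~Math.~Soc.~Ser.~A \textbf{50} (1991), 297--315.
\bibitem[Sax88]{Saxl1988}
J.~Saxl, \emph{On a question of W.~Jehne concerning covering subgroups of groups and Kronecker classes of fields}, J.~London Math.~Soc.~(2) \textbf{38} (1988), 243--249.
\bibitem[Ste89]{Stern1989}
L.~Stern, \emph{On the norm groups of global fields}, J.~Number Theory \textbf{32} (1989), 203--219.
\bibitem[Ste09]{Stern2009}
L.~Stern, \emph{On the norm groups of Galois $2^{n}$-extensions of algebraic number fields}, J.~Number Theory \textbf{129} (2009), 1191--1204.
\end{thebibliography}

\end{document}
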